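# A short proof of the anomaly formula for combed rational homology spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandin-Hublé showed that the Kontsevich–Kuperberg–Thurston invariant of a rational homology sphere $M$ can be computed from a combing $X$ in place of a parallelization, with correction term $\frac14p_1(X)\beta$. We give a short proof. The boundary condition on the propagators is a map from $M$ to the lens space $SO(3)/\mathbb U_p$. The difference between the two sides of the formula is proportional to the degree of this map. It vanishes for maps that lift to $SO(3)$, and some of those have nonzero degree.

## 1. Introduction

**Known results.** Kontsevich [Ko], Kuperberg and Thurston [KT], and Lescop [L1] used configuration space integrals to construct invariants $z_n(M,\tau)$ of a rational homology sphere $M$ with a parallelization $\tau$ outside a point. These satisfy
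$$z_n(M,\tau)=z_n(M)+\tfrac14p_1(\tau)\beta_n,$$
where $p_1(\tau)$ is a relative Pontrjagin number and $\beta_n$ is a universal constant, the beta anomaly. Lescop [L2] extended $p_1$ to combings, generalizing an invariant of Gompf [Go]. She also proved the analogous formula for combings when $n=1$.

Mandin-Hublé [M] treated all $n$. He defined $z_n(M,X)$ using a multisection of $X^\perp$, proved that it is an invariant [M, Theorem 1.5], and proved [M, Theorem 1.6] that
$$z_n(M,X)=z_n(M)+\tfrac14p_1(X)\beta_n .$$

His proof is the only one I know of. Invariance is proved first, by a separate argument. For the formula, he builds a special multisection from a knot dual to the Euler class and a rational Seifert surface. He compares it with a pseudo-parallelization, using the theory of [L1, Chapter 19] and an explicit obstruction computation. Together with Lescop's theorem for $n=1$, this settles the case where the knot has zero self-linking number. The general case is reduced to that one by connected sums.

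**What is new.** We prove both theorems at once, in their full generality, by one degree argument (Section 4). It needs none of the steps just listed and uses no result of [M]. Besides basic properties of configuration spaces, we quote three results, all of which [M] also relies on:

- the theorem that defines $z_n(M)$;
- the standard Stokes formula for the graph integrals;
- the theorem that defines $p_1(X)$.

In the parallelized theory, it is a familiar idea that a change of parallelization $M\to SO(3)$ contributes a multiple of its degree [KT, L1]. Our observation is that a multisection is a map to a finite quotient of $SO(3)$. The same idea applies to such maps, and parallelizations alone determine the constant. No integral or sign has to be computed.

The argument also gives an anomaly formula for $G$-multiframings, for every finite $G\subset SO(3)$ (Section 5).

## 2. Setting and statement

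The definitions are those of [M]. All maps and forms are smooth, and $I=[0,1]$. Restriction of a form means pull-back. Pull-backs by projections of products are omitted from the notation. A $2$-form on $S^2$ has *volume one* if its integral is $1$.

**Manifolds.** Let $M$ be an oriented rational homology $3$-sphere with a point $\infty$. A neighbourhood $V$ of $\infty$ is identified, preserving orientation, with the complement of the open unit ball in $\mathbb R^3\cup\{\infty\}$. Put $\check M=M\setminus\{\infty\}$ and $\check V=V\setminus\{\infty\}$. Riemannian metrics and parallelizations of $\check M$ are required to be standard on $\check V$. A *combing* is a homotopy class of sections $X$ of the unit tangent bundle $U\check M$ that equal $e_3=(0,0,1)$ on $\check V$.

**Configuration spaces** [L1]. Let $C_2(M)$ be the compactified space of pairs of distinct points of $\check M$. It is a compact oriented $6$-manifold with corners, with the rational homology of $S^2$. Its boundary is the union of $U\check M$ and
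$$\partial_\infty=(\partial C_2(M)\setminus U\check M)\cup U\check V .$$
There is a Gauss map $\gamma\colon\partial_\infty\to S^2$, which is the projection on $U\check V=\check V\times S^2$.

For $W=C_2(M)$ or $W=I\times C_2(M)$, Poincaré duality gives $H^3(W,\partial W;\mathbb R)=0$. Hence:

> **(E)** Every closed $2$-form on $\partial W$ extends to a closed $2$-form on $W$.

**Graph integrals.** Fix $n\ge1$. Let $\mathcal A_n^c$ be the real vector space spanned by connected vertex-oriented trivalent graphs with $2n$ vertices, modulo the antisymmetry and Jacobi relations. For a family $\omega=(\omega_1,\dots,\omega_{3n})$ of closed $2$-forms on $C_2(M)$, set
$$z_n(\omega)=\xi_n\sum_{(\Gamma,j)}\Bigl(\int_{\check C_\Gamma}\ \bigwedge_{e}p_e^*\omega_{j(e)}\Bigr)[\Gamma]\in\mathcal A_n^c,\qquad \xi_n=\frac1{(3n)!\,2^{3n}}.$$
The sum runs over isomorphism classes of connected, edge-oriented, loopless trivalent graphs $\Gamma$ with $2n$ vertices and with a numbering $j$ of their $3n$ edges. The space $\check C_\Gamma$ consists of the injections of the vertex set into $\check M$. The map $p_e\colon\check C_\Gamma\to C_2(M)$ records the two ends of the edge $e$. A vertex-orientation of $\Gamma$ orients $\check C_\Gamma$, and each summand is independent of this choice.

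**Propagating forms.** A frame $\phi\colon B\times\mathbb R^3\to TB$ over an open set $B\subset\check M$ defines a projection $p_\phi\colon UB\to S^2$. A *propagating form for a parallelization $\tau$* is a closed $2$-form on $C_2(M)$ that restricts to $p_\tau^*\alpha$ on $U\check M$ and to $\gamma^*\alpha$ on $\partial_\infty$, for some volume-one form $\alpha$.

Now let $g$ be a metric and let $X$ represent a combing. Let $p\geq 1$ be a multiple of the order of the Euler class $e(X^\perp)\in H^2(M;\mathbb Z)$. Let $\mathbb U_p\subset SO(3)$ be the group of rotations about $e_3$ through multiples of $2\pi/p$. It acts on the unit circle bundle $UX^\perp$ by rotations about $X$.

A *$p$-multisection* is a section $\nu$ of $UX^\perp/\mathbb U_p$ that equals the class of $e_1=(1,0,0)$ on $\check V$. One exists, because the obstruction is $p\,e(X^\perp)=0$ in $H^2(M,V;\mathbb Z)=H^2(M;\mathbb Z)$.

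Each local lift $\tilde\nu$ of $\nu$ over an open set $B$ gives a positive orthonormal frame $\phi=(\tilde\nu,X\times\tilde\nu,X)$. A *propagating form for $(g,X,\nu)$* is a closed $2$-form on $C_2(M)$ with the following property: for some $\mathbb U_p$-invariant volume-one form $\alpha$, it restricts to $p_\phi^*\alpha$ on $UB$ for all these frames, and to $\gamma^*\alpha$ on $\partial_\infty$. Both kinds of propagating forms exist by (E).

**Theorem** (Mandin-Hublé [M, Theorems 1.5 and 1.6]). *For all $g,X,p,\nu$ as above, and every family $\omega$ of $3n$ propagating forms for $(g,X,\nu)$,*
$$z_n(\omega)=z_n(M)+\tfrac14\,p_1(X)\,\beta_n .$$
*In particular, $z_n(\omega)$ is independent of $\omega$, $g$, $p$ and $\nu$. It depends only on the combing $[X]$ and the oriented diffeomorphism type of $M$.*

The form $\alpha_i$ associated with $\omega_i$ may depend on $i$. No symmetry beyond $\mathbb U_p$-invariance is assumed.

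## 3. The quoted results

**(A) The definition of $z_n(M)$** [L1, Theorem 7.20]. *There are a constant $\beta_n\in\mathcal A_n^c$ and an invariant $z_n(M)$ of the oriented manifold $M$ with the following property. For every parallelization $\tau$ and every family $\omega$ of $3n$ propagating forms for $\tau$,*
$$z_n(\omega)=z_n(M)+\tfrac14p_1(\tau)\beta_n .$$
We write $z_n(M,\tau)$ for this value.

For the next statement, let $F_\Gamma$ be the bundle over $\check M$ whose fibre at $m$ consists of the injections of the vertex set of $\Gamma$ into $T_m\check M$, modulo translations and positive dilations. This is the *anomalous face* of the compactification of $\check C_\Gamma$, where all the vertices collide. On it, $p_e\colon F_\Gamma\to U\check M$ is the direction of the edge $e$.

**(B) The Stokes formula** [L1, Proposition 9.2, for the empty link]. *Let $\Omega_1,\dots,\Omega_{3n}$ be closed $2$-forms on $I\times C_2(M)$. Suppose that $\Omega_i$ restricts to $\gamma^*\alpha_i$ on $I\times\partial_\infty$, where $\alpha_i$ has volume one. Then*
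$$z_n(\Omega|_{t=1})-z_n(\Omega|_{t=0})=\xi_n\sum_{(\Gamma,j)}\Bigl(\int_{I\times F_\Gamma}\bigwedge_e(\mathrm{id}_I\times p_e)^*\Omega_{j(e)}\Bigr)[\Gamma].$$

The orientation of $I\times F_\Gamma$ does not depend on the forms. The formula is Stokes' theorem together with the usual vanishing or cancellation of all the other faces. It gives no information on the value of its right-hand side.

**(C) The definition of $p_1(X)$** [L2, §1.3, second theorem]. Here sections of $U\check M$ may take any constant value on $\check V$, and this constant may vary during a homotopy. *There is a unique rational-valued homotopy invariant $p_1$ of such sections with the following two properties.*

1. *For every parallelization $\tau$ and every $v\in S^2$, we have $p_1(\tau(\cdot,v))=p_1(\tau)$.*
2. *If $X$ is transverse to $Y$ and to $-Y$, then $p_1(X)-p_1(Y)=4\operatorname{lk}(L_{Y=X},L_{Y=-X})$.*

Here $L_{Y=\pm X}$ is the link on which $Y=\pm X$. It is oriented as the preimage of the diagonal of $S^2\times S^2$ under $(Y,\pm X)$, read in any parallelization.

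## 4. Proof of the theorem

Fix $g$, the group $G=\mathbb U_p$, and the $G$-invariant volume-one forms $\alpha_1,\dots,\alpha_{3n}$ of the given family. Choose a parallelization $\tau$ and make it $g$-orthonormal by the Gram–Schmidt process. Use it to write $T\check M=\check M\times\mathbb R^3$ and $U\check M=\check M\times S^2$.

### 4.1. Boundary conditions as maps to a lens space

Let
$$Q=SO(3)/G,$$
with projection $\pi\colon SO(3)\to Q$ and base point $o=\pi(1)$. This is a closed connected $3$-manifold, which inherits an orientation from one of $SO(3)$. It is finitely covered by $S^3$, so $H^1(Q;\mathbb R)=H^2(Q;\mathbb R)=0$. Since $G$ fixes $e_3$, there is a map
$$h\colon Q\to S^2,\qquad h(RG)=Re_3 .$$

Pull $\alpha_i$ back by the map $SO(3)\times S^2\to S^2$, $(R,u)\mapsto R^{-1}u$. Because $\alpha_i$ is $G$-invariant, the result is invariant under $(R,u)\mapsto(Ra,u)$ for $a\in G$. It therefore descends to a closed $2$-form $\hat\alpha_i$ on $Q\times S^2$. This form restricts to $\alpha_i$ on $\{o\}\times S^2$.

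Call a map $f\colon M\to Q$ *based* if $f(V)=\{o\}$. A based map defines a section $X_f=h\circ f$ of $U\check M$. Call a family $\omega$ of closed $2$-forms on $C_2(M)$ *adapted to $f$* if, for every $i$,
$$\omega_i=(f\times\mathrm{id})^*\hat\alpha_i\ \text{ on }U\check M,\qquad \omega_i=\gamma^*\alpha_i\ \text{ on }\partial_\infty .$$
The two prescriptions agree on $U\check V$, so adapted families exist by (E).

A positive orthonormal frame $\phi$ over $B$ is a map $R\colon B\to SO(3)$, and $p_\phi(m,u)=R(m)^{-1}u$. Thus
$$p_\phi^*\alpha_i=\bigl((\pi\circ R)\times\mathrm{id}\bigr)^*\hat\alpha_i .$$
This identity gives the two examples we need.

**(i) The data of the theorem.** The frames $(\tilde\nu,X\times\tilde\nu,X)$ given by different local lifts of $\nu$ differ by right multiplication by elements of $G$. They therefore define a based map $f_\nu\colon M\to Q$. We have $X_{f_\nu}=X$, and the given family is adapted to $f_\nu$.

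**(ii) Parallelizations.** Let $\psi\colon M\to SO(3)$ equal $1$ on $V$, and let $\tau\psi$ be the parallelization $(m,u)\mapsto\tau(m,\psi(m)u)$. Then $X_{\pi\circ\psi}$ is the third vector of $\tau\psi$. A family adapted to $\pi\circ\psi$ consists of propagating forms for $\tau\psi$.

### 4.2. Both sides are affine functions of the degree

**Lemma 1.** *There is $c\in\mathcal A_n^c$ such that, for every based map $f$ and every family $\omega$ adapted to $f$,*
$$z_n(\omega)=z_n(M,\tau)+(\deg f)\,c .$$

*Proof.* We first interpolate between $\alpha_i$ and $\hat\alpha_i$, independently of $f$. By the Künneth formula, restriction to $\{o\}\times S^2$ is an isomorphism on $H^2(Q\times S^2;\mathbb R)$. Hence $\hat\alpha_i-\alpha_i=d\eta_i$ for some $1$-form $\eta_i$ on $Q\times S^2$. The restriction of $\eta_i$ to $\{o\}\times S^2$ is a closed $1$-form on $S^2$. After subtracting this form from $\eta_i$, we may assume that the restriction is zero. Put
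$$A_i=\alpha_i+d(t\eta_i)\qquad\text{on }I\times Q\times S^2 .$$
This closed form restricts to $\alpha_i$ at $t=0$, to $\hat\alpha_i$ at $t=1$, and to $\alpha_i$ on $I\times\{o\}\times S^2$.

Now let $f$ and $\omega$ be given. Choose propagating forms $\omega_i^0$ for $\tau$ associated with the same $\alpha_i$. Define a closed $2$-form on $\partial(I\times C_2(M))$ by
$$\Omega_i=\begin{cases}
\omega_i^0&\text{on }\{0\}\times C_2(M),\\
\omega_i&\text{on }\{1\}\times C_2(M),\\
\gamma^*\alpha_i&\text{on }I\times\partial_\infty,\\
(\mathrm{id}\times f\times\mathrm{id})^*A_i&\text{on }I\times \check M\times S^2 .
\end{cases}$$
The pieces agree on their overlaps, by the three restrictions of $A_i$ listed above. Extend $\Omega_i$ by (E). Then (B) expresses $z_n(\omega)-z_n(M,\tau)$ as a sum of integrals over the spaces $I\times F_\Gamma$.

Let $S_\Gamma$ be the space of injections of the vertex set of $\Gamma$ into $\mathbb R^3$, modulo translations and positive dilations. It has dimension $6n-4$. Let $q_e\colon S_\Gamma\to S^2$ be the direction of the edge $e$. The parallelization $\tau$ identifies $F_\Gamma$ with $\check M\times S_\Gamma$, and $p_e$ with $\mathrm{id}\times q_e$. Orient $S_\Gamma$ so that $I\times\check M\times S_\Gamma$ has the orientation used in (B).

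The integrand in (B) is then $(\mathrm{id}\times f\times\mathrm{id})^*\Phi_{\Gamma,j}$, where
$$\Phi_{\Gamma,j}=\bigwedge_e(\mathrm{id}_{I\times Q}\times q_e)^*A_{j(e)} .$$
This is a form of top degree $6n$ on $I\times Q\times S_\Gamma$, and it does not depend on $f$. The maps $q_e$ extend smoothly to the usual compactification of $S_\Gamma$ [L1, Chapter 8]. So integrating $\Phi_{\Gamma,j}$ over $I$ and $S_\Gamma$ leaves a smooth $3$-form $\mu_{\Gamma,j}$ on $Q$. By Fubini's theorem,
$$\int_{I\times\check M\times S_\Gamma}(\mathrm{id}\times f\times\mathrm{id})^*\Phi_{\Gamma,j}=\int_Mf^*\mu_{\Gamma,j}=\deg f\int_Q\mu_{\Gamma,j}.$$
Take $c=\xi_n\sum_{(\Gamma,j)}\bigl(\int_Q\mu_{\Gamma,j}\bigr)[\Gamma]$. ∎

**Lemma 2.** *There is $\kappa\in\mathbb R$ such that, for every based map $f$,*
$$p_1(X_f)=p_1(\tau)+\kappa\deg f .$$

*Proof.* Put $x=h\circ f\colon M\to S^2$. By Sard's theorem, choose $v$ such that $v$ and $-v$ are regular values of $x$. Applying (C) to $X_f$ and $Y=\tau(\cdot,v)$ gives
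$$p_1(X_f)-p_1(\tau)=4\varepsilon\operatorname{lk}\bigl(x^{-1}(v),x^{-1}(-v)\bigr),$$
where the sign $\varepsilon=\pm1$ depends only on orientation conventions.

This linking number is the Hopf invariant of $x$. It is given by Whitehead's integral ([W]; see also [BT, §17]):
$$\operatorname{lk}\bigl(x^{-1}(v),x^{-1}(-v)\bigr)=\int_M\theta\wedge x^*\sigma',\qquad d\theta=x^*\sigma,$$
for any volume-one forms $\sigma,\sigma'$ on $S^2$ and any primitive $\theta$.

We recall the argument, which needs only $H^2(M;\mathbb R)=0$. The choice of $\theta$ does not matter, since $x^*\sigma'$ is exact. Adding $d\lambda$ to $\sigma$ or to $\sigma'$ changes the integral by $\int_Mx^*(\lambda\wedge\sigma')$ or $\int_Mx^*(\sigma\wedge\lambda)$, and $3$-forms on $S^2$ vanish. When $\sigma$ and $\sigma'$ are supported in small discs about $v$ and $-v$, their pull-backs are Thom forms of the two links. The integral is then the de Rham expression of the linking number.

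Now fix $\sigma$ and a $1$-form $\theta_Q$ on $Q$ with $d\theta_Q=h^*\sigma$. Taking $\sigma'=\sigma$ and $\theta=f^*\theta_Q$, we obtain
$$p_1(X_f)-p_1(\tau)=4\varepsilon\int_Mf^*(\theta_Q\wedge d\theta_Q)=\Bigl(4\varepsilon\int_Q\theta_Q\wedge d\theta_Q\Bigr)\deg f .\qquad∎$$

### 4.3. Conclusion

By Lemmas 1 and 2, and by (A) applied to $\tau$, every based map $f$ and every family $\omega$ adapted to $f$ satisfy
$$z_n(\omega)-z_n(M)-\tfrac14p_1(X_f)\beta_n=(\deg f)\bigl(c-\tfrac14\kappa\beta_n\bigr).\tag{$*$}$$

Choose a degree-one map $M\to S^3$ that equals $1\in S^3$ outside a ball contained in $M\setminus V$. Let $\psi$ be its composite with the double cover $S^3\to SO(3)$. Then $\pi\circ\psi$ is based and has degree $\pm2p\neq0$.

For $f=\pi\circ\psi$, example (ii) and (C) give $p_1(X_f)=p_1(\tau\psi)$. So the left side of $(*)$ vanishes, by (A) applied to $\tau\psi$. Therefore $c=\frac14\kappa\beta_n$, and the left side of $(*)$ vanishes for every based map $f$.

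Taking $f=f_\nu$, as in example (i), proves the formula of the theorem. Its right side depends only on $M$ and $[X]$, which proves the invariance statement. ∎

## 5. A by-product: multiframings

This section is not needed for the theorem. Let $G$ be any finite subgroup of $SO(3)$. A *$G$-multiframing* $\tilde\tau$ [M, Definition 1.8] provides local frames covering $\check M$. Any two of them differ by locally constant elements of $G$, and on $\check V$ they differ from the standard frame in the same way. Propagating forms for $\tilde\tau$ are defined as in Section 2, using these frames and $G$-invariant forms $\alpha$.

The frames are orthonormal for a common metric. After choosing an orthonormal parallelization $\tau$, they define a based map $f\colon M\to SO(3)/G$, as in example (i).

To fix an orientation, consider Lemma 2 for the trivial group. The composite $S^3\to SO(3)\xrightarrow{h}S^2$ is the Hopf fibration, whose Hopf invariant is $\pm1$. Hence $\int_{SO(3)}\theta_Q\wedge d\theta_Q=\pm\frac12$ and $\kappa=\pm2$. Orient $SO(3)$ so that $\kappa=2$. This recovers the classical formula
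$$p_1(\tau\psi)=p_1(\tau)+2\deg\psi .$$
Define
$$p_1(\tilde\tau)=p_1(\tau)+\frac{2\deg f}{|G|}.$$

**Corollary.** *Every family $\omega$ of $3n$ propagating forms for $\tilde\tau$ satisfies*
$$z_n(\omega)=z_n(M)+\tfrac14p_1(\tilde\tau)\beta_n .$$
*The number $p_1(\tilde\tau)$ is independent of $\tau$. If $\tilde\tau$ comes from a multisection of $X^\perp$, then $p_1(\tilde\tau)=p_1(X)$.*

*Proof.* Neither the construction of $\hat\alpha_i$ nor Lemma 1 uses $h$, so both hold for any finite $G$. Apply Lemma 1 and (A) to $\pi\circ\psi$, with $\psi$ as in Section 4.3. This gives
$$|G|(\deg\psi)\,c=\tfrac14\bigl(p_1(\tau\psi)-p_1(\tau)\bigr)\beta_n=\tfrac12(\deg\psi)\beta_n .$$
So $c=\beta_n/(2|G|)$, and Lemma 1 applied to $f$ gives the formula.

For the other two claims, take $n=1$. The anomaly $\beta_1$ is $\frac1{12}$ times the class of the theta graph [L1, Proposition 10.10], so it is nonzero. The formula then determines $p_1(\tilde\tau)$ independently of $\tau$. Comparing it with the theorem gives $p_1(\tilde\tau)=p_1(X)$. ∎

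The corollary contains [M, Theorem 1.9], whose proof is omitted there. It also establishes the two identities asked about in [M, Questions 1.10], for the number $p_1(\tilde\tau)$ defined above. Those questions are phrased in terms of Shimizu's Pontrjagin number for multiframings of closed manifolds, and we do not compare the two definitions here.

## References

[BT] R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology*, Graduate Texts in Mathematics 82, Springer, 1982.

[Go] R. Gompf, *Handlebody construction of Stein surfaces*, Ann. of Math. 148 (1998), 619–693.

[Ko] M. Kontsevich, *Feynman diagrams and low-dimensional topology*, First European Congress of Mathematics, Vol. II, Birkhäuser, 1994, 97–121.

[KT] G. Kuperberg and D. P. Thurston, *Perturbative 3-manifold invariants by cut-and-paste topology*, arXiv:math/9912167.

[L1] C. Lescop, *Invariants of Links and 3-Manifolds from Graph Configurations*, EMS Monographs in Mathematics, 2024; arXiv:2001.09929. Statement numbers are as cited in [M].

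[L2] C. Lescop, *On homotopy invariants of combings of three-manifolds*, Canad. J. Math. 67 (2015), 152–183; arXiv:1209.2785.

[M] Y. Mandin-Hublé, *On perturbative invariants of combed three-manifolds*, arXiv:2510.19633.

[W] J. H. C. Whitehead, *An expression of Hopf's invariant as an integral*, Proc. Nat. Acad. Sci. USA 33 (1947), 117–123.
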